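\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\supp}{\operatorname{supp}}

\title[Hamiltonian manifolds with $c_1>0$]{Hamiltonian manifolds\\ with positive first Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every compact monotone multiplicity free Hamiltonian manifold of a simply laced group is shown to be a Fano spherical variety. This fails for $\mathrm{Sp}(2)\times\mathrm U(1)$. Homogeneous bundles built from the counterexample are monotone, carry Hamiltonian circle actions with isolated fixed points, and are not symplectomorphic to any Fano manifold.
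\end{abstract}

\maketitle

\section{Introduction}

A compact connected symplectic manifold $(M,\omega)$ is {\it monotone} if $[\omega]$ is a positive multiple of $c_1(M)$. If $\omega$ is a K\"ahler form, this makes $M$ a Fano manifold. Podest\`a and Spiro \cite{PS} showed that a homogeneous toric bundle over a flag manifold is Fano exactly when its fiber is Fano and a certain moment polytope lies in a Weyl chamber. Their condition involves only symplectic data. This paper asks to what extent, in the presence of a large Hamiltonian symmetry group, such data force a manifold to be Fano.

Without symmetry they do not. The twistor spaces of Reznikov \cite{Re} and Fine--Panov \cite{FP} are monotone and have infinite fundamental group. For torus actions with isolated fixed points the evidence has pointed the other way. Monotone toric manifolds are Fano. Monotone spaces of complexity one share the basic topological properties of Fano manifolds \cite{SS}, and the tall ones are Fano \cite{CSS}. Further results in this direction are known in dimension six \cite{LP,CK}, and for GKM$_3$ actions in all dimensions \cite{KSZ}. The non-K\"ahler Hamiltonian manifolds of Tolman \cite{To} and Woodward \cite{Wo} are not monotone.

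Let $G$ be a compact connected Lie group. A Hamiltonian $G$-manifold is {\it multiplicity free} if all its symplectic quotients are points. This class contains the toric manifolds, the flag manifolds and the homogeneous toric bundles. It also contains Woodward's example, which has no invariant K\"ahler structure although its group is $\mathrm U(2)$. Our first result says that monotonicity excludes this phenomenon for all groups of type $A$, $D$, $E$.

\begin{theo}\label{ADE}
Assume that the root system of $G$ is simply laced. Then every compact monotone multiplicity free Hamiltonian $G$-manifold is equivariantly symplectomorphic to a smooth Fano spherical $G^\C$-variety with an invariant K\"ahler form.
\end{theo}

The hypothesis on $G$ cannot be dropped, and the construction of \cite{PS} turns its failure into an obstruction that no longer refers to any group action. Given a Hamiltonian $T$-manifold $F$ and a homomorphism $\xi:S^1\to T$, let
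$$M_N=S^{2N+1}\times_{S^1,\xi}F\longrightarrow\PP^N$$
be the homogeneous bundle associated with the unit circle bundle of $\OO(1)$. Our main result is the following.

\begin{theo}\label{main}
Let $G=\mathrm{Sp}(2)\times\mathrm U(1)$, with maximal torus $T$. There is a compact monotone multiplicity free Hamiltonian $G$-manifold $F$, of real dimension $14$ and with $40$ fixed points of $T$, with the following properties.
\begin{itemize}
\item[(a)] $F$ has no $T$-invariant compatible complex structure.
\item[(b)] For a suitable $\xi$ and all sufficiently large $N$, the bundle $M_N$ is monotone and has a Hamiltonian circle action with isolated fixed points, but there is no Fano manifold $X$ with a graded ring isomorphism $H^*(X,\Z)\cong H^*(M_N,\Z)$ preserving the Chern classes.
\end{itemize}
\end{theo}

Thus in every sufficiently large even dimension there is a monotone Hamiltonian $S^1$-manifold with isolated fixed points which is not symplectomorphic, or even deformation equivalent, to a Fano manifold. The circle lies in a torus acting with complexity four. We do not decide whether $M_N$ could be diffeomorphic to a Fano manifold by a map that changes the Chern classes.

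Theorem \ref{ADE} rests on the classifications of Knop \cite{Kn} and Luna \cite{Lu}. The passage from a polytope to a projective variety follows Cupit-Foutou, Pezzini and Van Steirteghem \cite{CPV}, who gave a general combinatorial criterion for invariant K\"ahler structures. The new point is that monotonicity supplies the inequalities required. Part (a) of Theorem \ref{main} adapts Tolman's extendibility argument \cite{To} to singular schemes. For (b) we show that a Fano structure on $M_N$ would fiber over $\PP^N$, and that one of its fibers would acquire an action of $T^\C$. The idea of locating extremal rays in the cohomology ring goes back to Wi\'sniewski \cite{Wi2}, and Mori theory was applied to Tolman's manifold in \cite{LP2}.

\subsection{Notations}
We fix a maximal torus $T\subset G$ and a Borel subgroup $B\subset G^\C$ containing it. The set of simple roots is $S$, and $\delta_I$ is the sum of the positive roots spanned by $I\subset S$. The {\it moment polytope} $\Delta$ is the intersection of the image of the moment map $\mu$ with the dominant chamber. For $a\in\Delta$, the stabilizer of $a$ is $G_a$, and its simple roots form the set $S_a$.

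The {\it weights at a fixed point} are always those of the cotangent space. Signs are chosen so that they point into the moment image. On a monotone manifold we scale $\omega$ and translate $\mu$ so that they represent the equivariant first Chern class. At a $T$-fixed point $p$, the value $-\mu(p)$ is then the sum of the weights.

\section{Preliminaries}

We refer to \cite{Ti} for spherical varieties. Let $X$ be a spherical $G^\C$-variety with weight lattice $\Lambda$. Every $B$-stable prime divisor $D$ defines an element $\nu_D\in\operatorname{Hom}(\Lambda,\Z)$. We call $D$ {\it stable} if it is $G^\C$-stable, and a {\it color} otherwise. The set $\Sigma$ of spherical roots consists of primitive elements of $\Lambda$, each a nonnegative combination of simple roots. The valuation cone is $\{\nu:\nu(\Sigma)\le0\}$, and it contains $\nu_D$ for every stable $D$.

Let $S^p$ be the set of simple roots which move no color. A root $\alpha\in S\cap\Sigma$ moves two colors, said to be {\it of type $a$}. Any other $\alpha\in S\setminus S^p$ moves one color $D$, with $\nu_D=\frac12\alpha^\vee$ if $2\alpha\in\Sigma$ and $\nu_D=\alpha^\vee$ otherwise. If $X$ is affine, its weight monoid is defined in $\Lambda$ by the inequalities $\nu_D\ge0$, and $S^p=S\cap\Lambda^\perp$. We shall use the following results.

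\medskip
\noindent{\bf (I)} (\cite{Lu,Lo2,BP}) Spherical homogeneous spaces are classified by the data $(\Lambda,S^p,\Sigma,\mathcal A)$, where $\mathcal A$ is the set of colors of type $a$ together with the map $D\mapsto\nu_D$. The data which occur are those satisfying Luna's axioms:
\begin{itemize}
\item[(L1)] $\nu_D(\sigma)\le1$ for $D\in\mathcal A$ and $\sigma\in\Sigma$, with equality only if $\sigma\in S$. For $\alpha\in S\cap\Sigma$, exactly two elements of $\mathcal A$ (the colors moved by $\alpha$) have value $1$ on $\alpha$, and their sum is $\alpha^\vee|_\Lambda$. All elements of $\mathcal A$ arise in this way.
\item[(L2)] If $2\alpha\in\Sigma$, then $\alpha^\vee(\Lambda)\subset2\Z$ and $\alpha^\vee(\sigma)\le0$ for $\sigma\in\Sigma\setminus\{2\alpha\}$.
\item[(L3)] $S^p$ is orthogonal to $\Lambda$. For each $\sigma\in\Sigma$, the pair $(\sigma,S^p)$ comes from a wonderful variety of rank one. If $\alpha\perp\beta$ and $\alpha+\beta\in\Sigma\cup2\Sigma$, then $\alpha^\vee=\beta^\vee$ on $\Lambda$.
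\end{itemize}
For simply laced $G$, the list of wonderful varieties of rank one shows that each $\sigma\in\Sigma$ is of one of two kinds:
\begin{itemize}
\item[(i)] $\sigma\notin S$, and $\supp\sigma\setminus S^p$ consists of one root, or of two orthogonal roots whose coroots agree on $\Lambda$;
\item[(ii)] $\sigma=\alpha_1+\dots+\alpha_n$ has support of type $A_n$, $n\ge1$, and $S^p\cap\supp\sigma=\{\alpha_2,\dots,\alpha_{n-1}\}$.
\end{itemize}

\noindent{\bf (II)} (\cite{Lo}) An affine spherical variety is determined by its weight monoid and its spherical roots. A smooth one is determined by its weight monoid.

\medskip
\noindent{\bf (III)} (Local structure theorem; see \cite{Lo,Lo2}.) Let $s$ be a $B$-eigenfunction on an affine spherical variety $X$, or a $B$-eigensection of an ample line bundle on a projective one. Let $\chi$ be its weight. Then $\{s\ne0\}$ is the product of a unipotent group and an affine spherical $G_\chi^\C$-variety $X'$. The variety $X'$ has the same lattice as $X$, and its spherical roots are those of $X$ with support orthogonal to $\chi$. Its $B$-stable divisors are the traces of those of $X$ not contained in $\{s=0\}$. They have the same $\nu_D$, and are moved by the same roots of $G_\chi$.

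\medskip
\noindent{\bf (IV)} (\cite{Br}; see also \cite{GH}.) On a smooth spherical variety, the anticanonical bundle has a $B$-eigensection of weight $\kappa=\delta_S-\delta_{S^p}$, with divisor $\sum m_DD$. Here $m_D=\alpha^\vee(\kappa)\geq 2$ if $D$ is moved by a root $\alpha$ with $\alpha,2\alpha\notin\Sigma$, and $m_D=1$ in all other cases.

\medskip
\noindent{\bf (V)} (\cite{Kn}) A compact multiplicity free Hamiltonian $G$-manifold $M$ is determined by $\Delta$ and a lattice $\Lambda$. For a smooth projective spherical variety, $\Lambda$ is the weight lattice. For each $a\in\Delta$ there is a smooth affine spherical $G_a^\C$-variety $X_a$ whose weight monoid spans the cone $\R_{\ge0}(\Delta-a)$ and equals $\Lambda\cap\R_{\ge0}(\Delta-a)$. If $\mu^{-1}(a)=G_a/H$, then $X_a$ is a homogeneous vector bundle over $G_a^\C/H^\C$, and $M$ is modelled on $G\times_{G_a}X_a$ near $G\cdot\mu^{-1}(a)$. Conversely, a pair $(\Delta,\Lambda)$ comes from such a manifold if these varieties $X_a$ exist at the vertices of $\Delta$.

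\section{The polytope of a monotone manifold}

Let $M$ be compact, monotone and multiplicity free. All the local models $X_a$ have the same set $S^p$, consisting of the simple roots which vanish on $\Delta$. Put $\kappa=\delta_S-\delta_{S^p}$. For a $B$-stable prime divisor $D$ of $X_a$, let $\ell_D(\lambda)=\nu_D(\lambda-a)$. These affine functions are nonnegative on $\Delta$ and define $\Delta$ near $a$. By (II) and (III), if $b\in\Delta$ is close to $a$, then $X_b$ is obtained from $X_a$ by localizing at a weight in the same open face of the cone as $b-a$.

\begin{lem}\label{kappa}
The point $\kappa$ lies in the affine span of $\Delta$, and $\ell_D(\kappa)=m_D$ for every $B$-stable prime divisor $D$ of every $X_a$.
\end{lem}

\begin{proof}
By localization it suffices to treat a vertex $a$. Let $H$ be the stabilizer of $x\in\mu^{-1}(a)$. By monotonicity, the Lie algebra of $H$ acts on $\det T_xM$ by the restriction of $a$. It therefore acts on $\det T_xX_a$ by the restriction of $\chi=a-\delta_S+\delta_{S_a}$.

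The weight cone of $X_a$ contains no line, so no nontrivial character of $G_a$ is trivial on $H$. Hence $\chi$ is rational. Equivariant line bundles on $X_a$ are classified by characters of $H$, so some power $-kK_{X_a}$ is the trivial bundle twisted by $k\chi$. The $k$-th power of the section in (IV) is then a function of weight $k(\delta_{S_a}-\delta_{S^p}-\chi)=k(\kappa-a)$, with divisor $k\sum m_DD$.
\end{proof}

Let $\Sigma=\bigcup_a\Sigma(X_a)$. For $\sigma\in\Sigma$, consider the face
$$\Delta_\sigma=\{a\in\Delta:\supp\sigma\subset S_a\}.$$
By (III), the condition $\sigma\in\Sigma(X_a)$ is open and closed on $\Delta_\sigma$. Thus
\begin{equation}\label{local}
\Sigma(X_a)=\{\sigma\in\Sigma:\supp\sigma\subset S_a\}.
\end{equation}
In the same way, for $\alpha\in S\cap\Sigma$, the two colors moved by $\alpha$ define a pair of functions $\{\ell_\alpha^+,\ell_\alpha^-\}$ which does not depend on $a\in\Delta_\alpha$.

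\begin{lem}\label{key}
Assume that $G$ is simply laced.
\begin{itemize}
\item[(a)] Each function $\ell_\alpha^\pm$ defines a facet of $\Delta$.
\item[(b)] Let $D$ be a stable divisor or a color of type $a$ of some $X_b$, such that $\ell_D$ defines a facet. If $\sigma\in\Sigma$ and $\nu_D(\sigma)>0$, then $\sigma\in S$ and $\ell_D\in\{\ell_\sigma^+,\ell_\sigma^-\}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\sigma\in\Sigma$. We begin with two remarks.

First, let $a\in\Delta_\sigma$, and let $D'$ be a divisor of $X_a$ with $\nu_{D'}(\sigma)>0$. Then $D'$ is a color, by \eqref{local}. If $\sigma\in S$, it is moved by $\sigma$. If $\sigma\notin S$, it is not of type $a$ by (L1), so $\ell_{D'}$ is a multiple of $\alpha^\vee$ for some $\alpha\in\supp\sigma$.

Second, let $z$ be a point in the affine span of $\Delta$ at which the coroots of $\supp\sigma$ vanish. If $\ell_{D'}(z)\ge0$ for all divisors $D'$ of all $X_a$ with $a\in\Delta_\sigma$, then $z\in\Delta_\sigma$. Indeed, take $a\in\Delta_\sigma$ nearest to $z$. An initial part of the segment from $a$ to $z$ lies in $\Delta_\sigma$, so $a=z$.

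Suppose that $\sigma$ is of kind (i). The coroots of $\supp\sigma\setminus S^p$ define a single function on $\Delta$, and it is positive on $\sigma$. Choose $s\ge0$ so that it vanishes at $z=b-s\sigma$. By the first remark, each relevant $\ell_{D'}$ either vanishes at $z$ or satisfies $\ell_{D'}(z)\ge\ell_{D'}(b)\ge0$. So $z\in\Delta$, and $0\le\ell_D(z)=-s\nu_D(\sigma)$. If $s>0$, this gives $\nu_D(\sigma)\le0$. If $s=0$, then $b\in\Delta_\sigma$ and the first remark gives the same conclusion.

Suppose now that $\sigma=\alpha_1+\dots+\alpha_n$ is of kind (ii), and put $z=\kappa-n\sigma$. Since $S^p\perp\sigma$, no root of $S^p$ outside $\supp\sigma$ is adjacent to $\supp\sigma$. Hence $\alpha_1^\vee(\kappa)=\alpha_n^\vee(\kappa)=n$ if $n\ge2$, and $\alpha_1^\vee(\kappa)=2$ if $n=1$. So the coroots of $\supp\sigma$ vanish at $z$. If $n=1$, also $\ell_\sigma^\pm(z)=0$, by Lemma \ref{kappa}. The two remarks and $\ell_{D'}(\kappa)>0$ now give $z\in\Delta_\sigma$. Therefore
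$$0\le\ell_D(z)=1-n\,\nu_D(\sigma).$$
So $\nu_D(\sigma)>0$ forces $n=1$ and $\ell_D(z)=0$.

Finally, when $n=1$, every divisor $D'$ of $X_z$ has $\nu_{D'}(\sigma)=\ell_{D'}(\kappa)>0$, and so is moved by $\sigma$. Thus $\Delta$ is defined near $z$ by $\ell_\sigma^\pm\ge0$ alone. Since all the functions involved take the value $1$ at $\kappa$, both (a) and (b) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ADE}]
Let $\mathcal A$ be the set of all functions $\ell_\alpha^\pm$, where a function is counted twice if $\ell_\alpha^+=\ell_\alpha^-$. Such a function equals $\frac12\alpha^\vee$, so it is not associated with any other simple root.

We check Luna's axioms for $(\Lambda,S^p,\Sigma,\mathcal A)$. Lemma \ref{key} gives (L1). Axiom (L3) and the first part of (L2) concern one spherical root at a time, so they follow from the local models. If $2\alpha,\sigma\in\Sigma$ and $\alpha^\vee(\sigma)>0$, then $\alpha\in\supp\sigma$. By \eqref{local}, both are then spherical roots of one local model, so $\sigma=2\alpha$. This proves (L2).

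Let $O$ be the corresponding spherical homogeneous space. For a color $D$ of $O$, the function $m_D+\nu_D(\lambda-\kappa)$ is one of $\ell_\alpha^\pm$, $\frac12\alpha^\vee$, $\alpha^\vee$, and is nonnegative on $\Delta$. By \eqref{local}, these functions include those of all colors of all local models. Any facet not defined by one of them is therefore defined by a stable divisor $D$ of a local model. It has equation $1+\nu_D(\lambda-\kappa)=0$, and $\nu_D$ lies in the valuation cone of $O$ by Lemma \ref{key}.

Let $X^\circ$ be the smooth embedding of $O$ obtained by adding one orbit of codimension one for each of these remaining facets. By (IV), the highest weights of $H^0(X^\circ,-kK)$ are the points of $k\Delta\cap(k\kappa+\Lambda)$. Hence the normal ring $R=\bigoplus_kH^0(X^\circ,-kK)$ is finitely generated, and $X=\operatorname{Proj}R$ is a projective spherical variety with polytope $\Delta$ and lattice $\Lambda$.

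The varieties $O$ and $X$ have the same $\Lambda$ and $S^p$. So the natural map $O\to X$ is an isomorphism on the open $B$-orbits, and $\Sigma(X)=\Sigma$. For a rational point $a\in\Delta$, apply (III) to a section of weight $ka$ in $R_k$. The resulting affine variety has the weight monoid of $X_a$ and, by \eqref{local}, its spherical roots. By (II) it is isomorphic to $X_a$, and so is smooth. The translates of these open sets cover $X$, so $X$ is smooth.

By (V), $X$ with a suitable multiple of an invariant Fubini--Study form is isomorphic to $M$. Since $M$ is monotone, $X$ is Fano.
\end{proof}

\section{A monotone manifold with no invariant K\"ahler structure}

From now on $G=\mathrm{Sp}(2)\times\mathrm U(1)$. We use coordinates $(y_1,y_2,y_3)$ on $\gt^*$ in which the positive roots are $(1,\pm1,0)$, $(2,0,0)$ and $(0,2,0)$. Let $\Lambda$ be the lattice with basis $(1,0,1)$, $(1,0,-1)$, $(1,1,0)$, and let $x_1,x_2,x_3$ be the coordinates in this basis. Define $\Delta$ by $x_1,x_2,x_3\ge0$ and
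\begin{equation}\label{facets}
x_1+x_2\le x_3+1,\qquad x_2+x_3\le4,\qquad x_2\le2 .
\end{equation}
Its eight vertices and their primitive edge vectors are listed below, in the coordinates $y_i$. Each triple of edge vectors is a basis of $\Lambda$.
$$\begin{array}{l|lll}
O=(0,0,0)&(1,0,1)&(1,0,-1)&(1,1,0)\\
O'=(4,4,0)&(1,0,1)&(0,-1,-1)&(-1,-1,0)\\
A_\pm=(1,0,\pm1)&(-1,0,\mp1)&(0,0,\mp2)&(2,1,\pm1)\\
P_1=(9,4,5)&(-1,0,-1)&(-2,-1,-1)&(-2,-1,-3)\\
P_2=(3,1,-2)&(1,1,0)&(2,1,1)&(-2,-1,1)\\
P_3=(4,2,-2)&(1,0,1)&(-1,-1,0)&(0,1,1)\\
P_4=(5,2,-1)&(-1,0,-1)&(-2,-1,-1)&(2,1,3)
\end{array}$$

\begin{prop}\label{F}
The pair $(\Delta,\Lambda)$ defines a multiplicity free Hamiltonian $G$-manifold $F$ of dimension $14$. It is monotone, and $T$ has $40$ fixed points on it.
\end{prop}

\begin{proof}
We exhibit smooth affine spherical varieties whose weight monoids are generated by the edge vectors.
\begin{itemize}
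\item At $O$, take $\{(v,w)\in\C^4\times\C^4:\Omega(v,w)=1\}$, where $\Omega$ is the symplectic form and $\mathrm U(1)$ acts with opposite weights on $v$ and $w$. Its ring of highest weight vectors is generated by a coordinate of $v$, a coordinate of $w$ and a $2\times2$ minor.
\item At $O'$, the stabilizer is $\mathrm U(2)\times\mathrm U(1)$. Take the product of the quadric $\{(v,w)\in\C^2\times(\C^2)^*:w(v)=1\}$ and the line whose coordinate has weight $(-1,-1,0)$.
\item At $A_\pm$, take $\C\oplus\C\oplus\C^2$. The coordinates on $\C^2$ have weights $(2,1,\pm1)$ and $(2,-1,\pm1)$.
\item At $P_i$, the stabilizer is $T$. Take $\C^3$.
\end{itemize}
So $F$ exists by (V).

The models at $O$ and $O'$ have no $T$-fixed point. Nor does the model at a point which is not a vertex, because it has an invertible eigenfunction of nonzero weight. The fixed points thus correspond bijectively to the Weyl conjugates of $A_\pm,P_1,\dots,P_4$, which number $4+4+32$.

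The weights at $P_i$ are the three edge vectors and the four negative roots. The weights at $A_\pm$ are the three edge vectors, $(2,-1,\pm1)$, and the negative roots other than $(0,-2,0)$. In each case their sum is minus the vertex. Since $H_T^*(F)$ injects into the cohomology of the fixed set, $F$ is monotone.
\end{proof}

Let $U$ be a $T^\C$-module, and let $X_0\subset\PP(U)=\operatorname{Proj}\operatorname{Sym}U$ be a nonempty invariant closed subscheme, with ideal sheaf $I$, which is a local complete intersection. Its {\it virtual cotangent bundle} is $\Omega_{\PP(U)}|_{X_0}-I/I^2$. We say that $X_0$ is {\it modelled on $F$} if there is $r>0$ with the following property. For every fixed point $x\in X_0$ there is $p\in F^T$ such that $\OO(1)_x$ has weight $r\mu(p)$ and the virtual cotangent space at $x$ equals $T_p^*F$. We then write $\mu(x)=\mu(p)$, and we divide moment polytopes in $\PP(U)$ by $r$.

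\begin{prop}\label{obstruction}
No scheme is modelled on $F$.
\end{prop}

\begin{proof}
Suppose that $X_0$ is one. We first prove the following claim.

{\it Let $x$ be a fixed point, $\Pi\subset\gt^*$ a rational subspace and $\varphi$ a rational linear form. Let $\eta_1,\dots,\eta_j$ be those virtual weights at $x$ which lie in $\Pi^+=\Pi\cap\{\varphi>0\}$. Then the cone spanned by the $\eta_i$ is covered by the cones at $\mu(x)$ of the moment polytopes of finitely many orbit closures through $x$. These polytopes lie in $\mu(x)+(\Pi^+\cup\{0\})$.}

Choose an affine chart centered at $x$ on which $T^\C$ acts linearly. On an invariant neighborhood of $x$, the scheme $X_0$ is cut out by eigenfunctions which form a basis of $I/I^2$ at $x$. Set to zero all coordinates with weight outside $\Pi^+$. Then the equations with weight outside $\Pi^+$ vanish identically, and the others define an affine subscheme $Y\subset X_0$.

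The Koszul complex of these remaining equations has finite dimensional weight spaces, and its Euler characteristic is $\prod_i(1-e^{\eta_i})^{-1}$. So every weight in the semigroup generated by the $\eta_i$ occurs in its homology. This homology is a finitely generated $\C[Y]$-module. Hence its weights lie within a bounded distance of the weight cones of the reduced irreducible components of $Y$. General orbits of these components have the required properties, which proves the claim.

Take a fixed point at which $y_3$ is maximal. By the claim with $\Pi=\gt^*$, it has no virtual weight with $y_3>0$. So its image is conjugate to $P_1$, and after twisting the action by the Weyl group we may assume that it is $P_1$. Apply the claim to the weight $(-2,-1,-1)$ and the line which it spans. We get an orbit closure whose polytope is a segment issuing from $P_1$ in this direction. The only other point of $\mu(F^T)$ on that ray is $A_+$. So there is a fixed point $x$ with $\mu(x)=A_+$.

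Now let $\psi=y_3-y_1-y_2$ and $\Pi=\ker\psi$, with coordinates $(y_1,y_2)$, and let $\varphi=-y_1$. The weights at $x$ in $\Pi^+$ are $(-1,1)$ and $(-1,0)$. So there is an orbit closure whose polytope is a two-dimensional polygon $Q\subset\Pi$, with one vertex at $(1,0)$ and all others in $\{y_1<1\}$. The table lists all possible vertices $q$. It also gives the first two coordinates $s(q)$ of the sum of the weights at $q$ with $\psi=2$.
$$\begin{array}{c|cccc}
q&(1,0)&(0,1)&(-1,0)&(0,-1)\\ \hline
s(q)&(-3,-1)&(-1,-3)&(-2,-1)&(-1,-2)
\end{array}$$
$$\begin{array}{c|ccc}
q&(-4,9)&(-3,1)&(-4,2)\\ \hline
s(q)&(-1,-3)&(-2,-1)&(-1,-2)
\end{array}$$

An edge $[q,q']$ of $Q$ corresponds to a curve fixed pointwise by a subtorus of codimension one. The virtual cotangent representation of this subtorus is constant along the curve. So the weights at $q$ and $q'$ agree modulo $\R(q-q')$, and $s(q)-s(q')$ is a multiple of $q-q'$.

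By the table, the neighbors of $(1,0)$ in $Q$ must be $(0,1)$ and $(-1,0)$. Hence $Q\subset\{y_2\ge0,\ y_1+y_2\le1\}$. Again by the table, the other neighbor of $(0,1)$ must be $(0,-1)$ or $(-4,9)$. Neither lies in this region, which is a contradiction.
\end{proof}

This proves Theorem \ref{main}(a). Indeed, with a $T$-invariant compatible complex structure, $F$ would be a Fano manifold, and a pluri-anticanonical embedding of it would be modelled on $F$.

\section{Extremal rays of the homogeneous bundles}

Let $\xi=(\xi_1,\xi_2,\xi_3)$ be a cocharacter of $T$ with
\begin{equation}\label{xi}
\xi_1>\xi_2>\xi_3>0,\qquad \xi_1-\xi_3<\xi_2+\xi_3 .
\end{equation}
We also require $\xi$ to be injective on the lattice points of a large ball $\mathcal B\subset\gt^*$ centered at the origin. This ball depends only on $F$. It contains $\mu(F)$ and all weights at fixed points, and it will be specified further in \S6. In particular, the circle $\xi$ has the same fixed points as $T$, and $\langle\mu,\xi\rangle$ separates them.

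As in \cite{PS}, the bundle $M_N$ carries a closed coupling form representing a fixed positive multiple of $c_1(M_N)$. It restricts to $\omega$ on the fibers, and to $(N+1+\langle\mu,\xi\rangle)$ times a Fubini--Study form on the horizontal spaces. So $M_N$ is monotone for large $N$. The group $\mathrm{SU}(N+1)\times T$ acts in a Hamiltonian way, and a general circle in its maximal torus has $40(N+1)$ fixed points.

Let $t$ be the hyperplane class, $L=c_1^{S^1}(F)$ and $d=N+7$. The ring $H^*_{S^1}(F)$ is free over $\Z[t]$, and
$$H^*(M_N)=H^*_{S^1}(F)/(t^{N+1}),\qquad c(M_N)=(1+t)^{N+1}c^{S^1}(F).$$
We measure degrees in complex dimensions. For an equivariant class $u$ of degree $j$, write $u|_p=u(p)t^j$. Let $e_p$ be the product of the tangent weights of $\xi$ at $p$. By the localization formula,
\begin{equation}\label{loc}
\sum_p\frac{u(p)}{e_p}=0\quad(j<7),\qquad \sum_p\frac{u(p)}{e_p}=\int_{M_N}u\quad(j=d).
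\end{equation}
The functionals $s_p:u\mapsto u(p)$ are $40$ distinct points of the affine hyperplane $\{t=1\}$ in $H^2_{S^1}(F,\R)^*$. Let $\mathcal S$ be the set of the eight fixed points whose images are conjugate to $A_\pm$. The values of $L$ on $\mathcal S$ are $\pm\xi_1\pm\xi_3$ and $\pm\xi_2\pm\xi_3$. Let $\mathcal S'\subset\mathcal S$ consist of the points with values $\pm\xi_1\pm\xi_3$.

\begin{lem}\label{lines}
\begin{itemize}
\item[(a)] If a line contains at least eight of the points $s_p$, then the points it contains are exactly those with $p\in\mathcal S$.
\item[(b)] There is a class $u_0$ of degree two which is zero on $\mathcal S\setminus\mathcal S'$ and equal to a nonzero constant on $\mathcal S'$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In the local models, the preimage of each facet in \eqref{facets} is the zero set of one coordinate. So these three facets define invariant symplectic submanifolds of codimension two. We evaluate their equivariant Poincar\'e duals at the fixed points. Put $h=\xi_3$, and let $(\zeta,\zeta')$ run through the eight Weyl conjugates of $(\xi_1,\xi_2)$, which lie on a circle. The values are
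$$\begin{array}{ll}
A_\pm:&(\zeta\pm h,\ 0,\ 0)\\
P_1:&(\zeta+h,\ 2\zeta+\zeta'+h,\ 0)\\
P_2:&(-\zeta-\zeta',\ 0,\ 2\zeta+\zeta'-h)\\
P_3:&(0,\ \zeta+\zeta',\ -\zeta'-h)\\
P_4:&(\zeta+h,\ 2\zeta+\zeta'+h,\ -2\zeta-\zeta'-3h).
\end{array}$$
Entries not displayed as $0$ are nonzero. The $40$ points of $\R^3$ are distinct, since $L$ is the combination of the three coordinates with coefficients $1,4,2$. It therefore suffices to prove (a) in $\R^3$.

The eight points of each type $P_i$ lie on an ellipse, so a line contains at most two of them. A line through two points of $\mathcal S$ is the first axis, which contains no point of type $P_i$. Any other line with at least eight points must contain two points of type $P_1$ or two of type $P_2$. It then lies in a coordinate plane containing only that type and $\mathcal S$. So it has at most three points, a contradiction.

(b) At the point of $\mathcal S$ where $L=\zeta\pm h$, the sum of the squares of the weights is
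$$6\zeta^2+5L^2+4(\xi_1^2+\xi_2^2)+2h^2 .$$
So a combination of the first Pontryagin class, $L^2$ and $t^2$ has the required values.
\end{proof}

Suppose from now on that $X$ is a Fano manifold with the cohomology ring and Chern classes of $M_N$. The identification preserves orientations, since $c_1^d>0$ on both. We identify $\operatorname{Pic}X$ with $H^2(X,\Z)$, so that $-K_X=L+(N+1)t$.

\begin{prop}\label{nef}
There is an integer $m$, independent of $N$ and $X$, such that for large $N$ the class $t$ is nef and $L+mt$ is ample.
\end{prop}

\begin{proof}
Choose $m$ greater than $|L|$ at all the points $s_p$, and at every point where two distinct lines, each through two of the $s_p$, meet. Let $C$ be a curve spanning an extremal ray, with $t\cdot C\ne0$, and put $\theta=C/(t\cdot C)$. We claim that $|L(\theta)|<m$. Suppose not.

Let $\phi$ be the contraction of the ray. Let $E$ be a component of maximal dimension of its exceptional locus, with $E=X$ if $\phi$ is of fiber type. Put $e=\operatorname{codim}E$ and $f=\dim E-\dim\phi(E)\ge1$. The Ionescu--Wi\'sniewski inequality \cite{Wi} gives $e\le f$. In particular $e\le d/2\le N$, so $E$ defines a nonzero equivariant class on $F$. Every class in $W=C^\perp\subset H^2(X,\R)$ is pulled back by $\phi$, so
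\begin{equation}\label{vanish}
w^k\cdot E=0\qquad\text{for all }w\in W,\quad\text{where }k=d-e-f+1 .
\end{equation}
Choose the sign of $w_0=\pm(L-L(\theta)t)\in W$ so that the numbers $\lambda_p=w_0(p)$ are positive. They are also distinct. Put $c_p=E(p)/e_p$; these numbers are not all zero.

If $f\ge8$, then $k+e\le N$ and \eqref{vanish} holds in $H^*_{S^1}(F)$. This gives $\lambda_p^kc_p=0$ for all $p$, which is impossible. So $e\le f\le7$ and $k\ge N-6$.

By \eqref{loc} and \eqref{vanish}, we have $\sum_pc_pu(p)w(p)^k=0$ for all $w\in W$ and all $u$ of degree at most $f-1$. The forms $s_p|_W$ and $s_q|_W$ are proportional exactly when $\theta,s_p,s_q$ are collinear. For $k\ge39$, the $k$-th powers of at most $40$ pairwise nonproportional linear forms are linearly independent. Hence, for every line $l$ through $\theta$,
$$\sum_{s_p\in l}c_p\,u(p)\,\lambda_p^k=0\qquad(\deg u\le f-1).$$
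Taking $u=1$, we see that a line through $\theta$ which contains one point with $c_p\ne0$ contains at least two. By the choice of $m$ there is only one such line. So the points with $c_p\ne0$ are collinear. Using \eqref{loc} once more, we have
\begin{equation}\label{moments}
\sum_pc_pu(p)=0\quad(\deg u\le6-e),\qquad\sum_pc_pu(p)\lambda_p^k=0\quad(\deg u\le f-1).
\end{equation}

Recall a consequence of Descartes' rule of signs. If a nonzero vector $(c_p)$ satisfies $\sum c_p\lambda_p^j=0$ for $n$ distinct exponents $j$, then it has at least $n$ sign changes when ordered by the $\lambda_p$.

Taking for $u$ the powers of $w_0$ in \eqref{moments} gives $7-e+f\ge7$ such relations. So at least eight of the $c_p$ are nonzero. By Lemma \ref{lines}(a), the support of $(c_p)$ is $\mathcal S$, and the signs alternate on $\mathcal S$.

Taking instead $u=u_0w_0^j$ gives at least $(5-e)+(f-2)\ge3$ relations on the four points of $\mathcal S'$. So the signs alternate on $\mathcal S'$ as well. But by \eqref{xi}, the three largest values of $L$ on $\mathcal S$ are
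$$\xi_1+\xi_3>\xi_2+\xi_3>\xi_1-\xi_3 .$$
The first and third belong to consecutive points of $\mathcal S'$, and alternation on $\mathcal S$ gives them the same sign. This contradiction proves the claim.

Thus every extremal curve with $t\cdot C\ne0$ has $|L\cdot C|<m|t\cdot C|$. For $N\ge m$, the inequality $-K_X\cdot C>0$ then forces $t\cdot C>0$, and so $(L+mt)\cdot C>0$. If $t\cdot C=0$, then $L\cdot C=-K_X\cdot C>0$. The cone theorem completes the proof.
\end{proof}

\section{Proof of the main theorem}

It remains to prove Theorem \ref{main}(b). Let $X$ be as in \S5. We show that for large $N$ it contains a subscheme modelled on $F$, contrary to Proposition \ref{obstruction}.

\medskip
\noindent{\it Step 1: the fibration.}
By the base point free theorem, $t=\pi^*H$ for a surjective morphism $\pi:X\to Y$ with connected fibers, where $Y$ is normal and $H$ is ample. The equivariant Todd genus of $F$ is the constant $1$: it is rigid, and it counts the local minima of $\langle\mu,\xi\rangle$. Kodaira vanishing and Riemann--Roch therefore give
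$$h^0(Y,jH)=\chi(X,jt)=\binom{N+j}{N}\qquad(j\ge0).$$
So $\dim Y=N$, $H^N=1$ and $h^0(H)=N+1$. By \cite[Theorem 1.1]{KO}, $(Y,H)=(\PP^N,\OO(1))$.

A subvariety of dimension at least $8$ in a fiber would give a nonzero class of degree less than $N$ killed by $t$. There is no such class. So $\pi$ is equidimensional, hence flat, and its fibers are local complete intersections of dimension $7$.

\medskip
\noindent{\it Step 2: a uniform embedding of the fibers.}
We use Koll\'ar's form \cite[Theorem 5.8]{Ko} of the Angehrn--Siu theorem. It says that if $A$ is ample, $A^i\cdot Z>\gamma_i^i$ for all subvarieties $Z$ of each dimension $i\geq 1$, and $\sum_{i=1}^{d}i/\gamma_i\le1$, then $K_X+A$ is free.

Take $A=30(L+mt)+st$ with $s\gg0$. We may choose $\gamma_i=29$ for $i\le7$. For $i\ge8$ we may choose $\gamma_i$ as large as we wish, because a subvariety of that dimension is not contained in a fiber. Hence $29L$ is $\pi$-free.

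By relative Kodaira vanishing and base change, $jL$ has no higher cohomology on any fiber for $j\ge0$. So the structure sheaf of each fiber is $7$-regular with respect to $29L$. By Mumford's regularity theorem, $rL$ is $\pi$-very ample for $r=7\cdot29$. Thus $V=\pi_*\OO(rL)$ is a vector bundle and $X\subset\PP(V)$.

The rank of $V$ and the Hilbert polynomial of the fibers are computed by Riemann--Roch on $F$, and so depend only on $F$. Let $g$ be the Gotzmann number of this polynomial. Every fiber is then cut out by forms of degree $g$. Let $\sum n_\chi e^\chi$ be the $T$-equivariant Riemann--Roch character of the $r$-th power of the anticanonical bundle of $F$.

We can now specify the ball $\mathcal B$ of \S5. It is to contain also $r\mu(F)$ and all sums of at most $2g$ weights $\pm\chi$ with $n_\chi\ne0$. None of this depends on $\xi$ or $N$.

\medskip
\noindent{\it Step 3: the bundle $V$ splits.}
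By Grothendieck--Riemann--Roch,
\begin{equation}\label{ch}
\operatorname{ch}V=\sum n_\chi e^{\langle\chi,\xi\rangle t}\pmod{t^{N+1}} .
\end{equation}
Let $P\subset\PP^N$ be a general plane. Then $\pi^{-1}(P)$ is smooth, with canonical class $-L-3t$. Kodaira vanishing and Proposition \ref{nef} give $H^i(P,V(j))=0$ for $i>0$ and $j\ge(r+1)m-3$. So $V|_P$ has a fixed Hilbert polynomial and bounded regularity, and belongs to a bounded family of vector bundles independent of $N$. In particular, the number
$$\sum_{j\in\Z}h^1\bigl(P,\operatorname{End}V(j)\bigr)$$
is bounded independently of $N$.

The effective Babylonian tower theorem \cite{CT} says that a vector bundle on $\PP^2$ splits into line bundles if it extends to a vector bundle on $\PP^{2+n}$ with $n$ larger than this sum. So $V|_P$ splits for large $N$, and then $V$ splits by Horrocks' theorem.

For large $N$, \eqref{ch} determines the degrees of the summands, by a Vandermonde argument. Hence all $n_\chi$ are nonnegative, and $V$ is the bundle associated with $\OO(1)$ and the $T^\C$-module $U$ of character $\sum n_\chi e^\chi$, on which $\C^*$ acts through $\xi$.

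\medskip
\noindent{\it Step 4: a fiber with a torus action.}
The pullback of $V$ to $\C^{N+1}\setminus\{0\}$ is the trivial bundle with fiber $U$. The family $X$ therefore defines a $\C^*$-equivariant morphism
$$\Psi:\C^{N+1}\setminus\{0\}\longrightarrow\operatorname{Hilb}(\PP(U))\subset\operatorname{Gr}(\operatorname{Sym}^gU)\subset\PP^b,$$
where $b$ is independent of $N$. It is given by $b+1$ polynomials with no common zero outside the origin. For $N>b$ they cannot all vanish at the origin, since their zero set would then have positive dimension. So $\Psi$ extends equivariantly to $\C^{N+1}$.

The point $\Psi(0)$ is fixed by $\C^*$, and the cone $\Psi^{-1}(\Psi(0))$ has codimension at most $b$. Hence there are a $\C^*$-invariant subscheme $X_0\subset\PP(U)$ and an irreducible subvariety $Z\subset\PP^N$, with $\dim Z\ge N-b$, such that $\pi^{-1}(Z)$ is the bundle over $Z$ associated with $X_0$. In particular, $X_0$ is a fiber of $\pi$, and so is a local complete intersection. Since $\xi$ separates the weights of $\operatorname{Sym}^gU$, the scheme $X_0$ is $T^\C$-invariant.

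\medskip
\noindent{\it Step 5: the fixed points of $X_0$.}
A fixed point $x\in X_0$ defines a section $\iota:Z\to X$. Let $J=2\dim U+7$. Consider the classes $L$ and $\operatorname{ch}_j(\Omega_X-\pi^*\Omega_{\PP^N})$ for $1\le j\le J$. Each such class $u$ comes from $H^*_{S^1}(F)$, and $\iota^*u=u(x)t^{\deg u}$. The number $u(x)$ is computed from the weight of $\OO(1)_x$, or from the virtual cotangent weights at $x$.

Suppose that for every $p\in F^T$ one of these classes, say $u_p$, has $u_p(x)\ne u_p(p)$. The product
$$\prod_p\bigl(u_p-u_p(p)\,t^{\deg u_p}\bigr)$$
vanishes at all fixed points of $F$, and so is zero in $H^*(X,\R)$. But its pullback by $\iota$ is a nonzero multiple of $t^j$ with $j\le40J$. This is impossible once $N\ge b+40J$.

So there is a point $p$ at which all these numbers agree with those at $x$. The weight of $\xi$ on $\OO(1)_x$ is then $r\langle\mu(p),\xi\rangle$. The virtual cotangent space at $x$ and $T_p^*F$ both have rank $7$ and together involve at most $J$ weights. The power sums of their $\xi$-weights agree up to order $J$, so they are equal as virtual representations of $\xi$.

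All the $T$-weights involved lie in $\mathcal B$, on whose lattice points $\xi$ is injective. So both equalities hold for $T$. Thus $X_0$ is modelled on $F$, contrary to Proposition \ref{obstruction}. \qed

\section{Examples}

\noindent1. For a homogeneous toric bundle, $\Delta$ lies in an open face of the Weyl chamber and $\Sigma$ is empty. Lemma \ref{kappa} then says that $\Delta$ is the translate by $\kappa$ of the anticanonical polytope of the fiber. This is the polytope which appears in the criterion of \cite{PS}.

\medskip
\noindent2. The proof of Theorem \ref{ADE} applies to any $G$, provided that all spherical roots of the local models are of kind (i) or (ii). For the manifold $F$, the model at $O$ has the spherical root $\sigma=(1,1,0)$, which is of neither kind. The inward normal of the first facet in \eqref{facets} takes the value $1$ on $\sigma$. So the conclusion of Lemma \ref{key}(b) fails there.

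\end{document}
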